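# VISCOUS BOUNDARY LAYERS AND ENTROPY INEQUALITIES: A PROOF BY CONCAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider uniformly bounded viscous approximations of a hyperbolic system of conservation laws on a half-line. Joseph and LeFloch described their boundary layer by a Young measure, and proved that it takes the Dirichlet data and satisfies a chain of entropy inequalities. We give a short proof of the whole of this theorem. The time average of the total entropy flux has a primitive which is concave up to a quadratic term, and the theorem is obtained by comparing its chords. The viscous flux at the boundary, on which the original proof rests, does not appear. As a by-product, the boundary data need only be bounded and measurable, and the layer attains them at an explicit rate. Two examples illustrate the argument.

*Key words and phrases:* conservation law, boundary layer, vanishing viscosity, Young measure, entropy inequality.

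## 1. Introduction

We study a system of conservation laws in the quarter plane,
$$
\partial_t u+\partial_x f(u)=0,\qquad u(x,t)\in\mathcal U\subset\mathbb R^N,\quad x>0,\ t>0, \tag{1.1}
$$
with initial and Dirichlet data
$$
u(x,0)=u_I(x),\qquad u(0,t)=u_B(t). \tag{1.2}
$$
When solutions are constructed by the vanishing viscosity method, the Dirichlet data are generally lost across a thin layer. A weaker condition survives. If the limit has a trace $u_0$ at $x=0$, this condition is the inequality of Dubois and LeFloch [9],
$$
F(u_B)+\nabla U(u_B)\cdot\big(f(u_0)-f(u_B)\big)\ \ge\ F(u_0), \tag{1.3}
$$
for all convex entropy pairs $(U,F)$.

Joseph and LeFloch [11, Theorem 2.1] proved a more precise result, assuming only a bound on the amplitude of the approximations. They represented the limit and the layer by Young measures and established the existence of traces. They then showed that the layer starts from $u_B$, and that its entropy flux is non-increasing and lies between the two sides of (1.3). Our objective is a simpler proof of this theorem.

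The assumptions on the system are those of [11]. The set $\mathcal U$ is open and convex, and $f$ is smooth. A *convex entropy pair* consists of two $C^2$ functions $U,F:\mathcal U\to\mathbb R$ with $\nabla F^T=\nabla U^T\nabla f$ and $\nabla^2U\ge0$. The pairs $\pm(u_j,f_j)$ are examples. We assume that there is one pair $(U_*,F_*)$ with $\nabla^2U_*$ positive definite. The boundary may be characteristic.

The proof in [11] has five steps and is organized around a Green identity for the rescaled equation. Two test functions serve to estimate the viscous flux at $x=0$ and to identify its limit. Two more transfer this information to the layer, and a rescaled family of test functions connects the layer with the interior.

In Section 2 we replace this analysis by the study of one concave function of one variable. Its definition contains no derivative of the solution, so its limits are read off from the definition of the Young measures. On the scale of the layer, the limit $\Phi$ satisfies
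$$
\alpha y\ \le\ \Phi(y)\ \le\ \beta y+O(y^{3/2}),\qquad y>0,
$$
where $\beta$ and $\alpha$ are the averaged, measure-valued forms of the left and right sides of (1.3). The slope of such a concave function is non-increasing and lies between $\alpha$ and $\beta$. This is the required chain of inequalities. Section 3 contains two examples, and Section 4 some comments on the scope of the argument.

We end this introduction with a review of related work. The boundary condition for scalar equations is due to Bardos, Leroux and Nédélec [3]. For systems, (1.3) was derived from the viscous approximation by Dubois and LeFloch [9] and by Benabdallah and Serre [4]; see also Dafermos [7, Section 4.7]. Boundary traces of the measure-valued solutions of DiPerna [8] were used by Szepessy [15], and later by Kondo and LeFloch [12], for scalar equations. Otto [14] treated scalar equations with bounded measurable data, using a weight concentrated on the viscous scale; see Chen and Frid [6] for weak traces and for systems. These results concern the boundary condition for the limit rather than the Young measure of the layer. Layers in smooth solutions and in solutions of small variation are studied in [10, 5, 1] and, recently, by Meng and Vasseur [13]. We know of no proof of the full theorem other than the original one.

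Three ingredients below are borrowed. Averaging the entropy inequality in time, which gives a one-sided bound on the $x$-derivative of the flux, is the starting point of [11]. The construction of a boundary Young measure by compactness follows [15, 11]. The use of one strictly convex entropy to show that a trace is a Dirac mass appears in [11] and, for initial data, goes back to DiPerna [8]. What we add is the comparison of chords across the two scales, and the derivation of the first inequality of the chain from the last one after the viscosity has been sent to zero.

## 2. Entropy Inequalities in the Viscous Layer

For a sequence $\epsilon\to0$, let $u^\epsilon$ be classical solutions of
$$
\partial_tu^\epsilon+\partial_xf(u^\epsilon)=\epsilon\,\partial_{xx}^2u^\epsilon,\qquad x>0,\ t>0, \tag{2.1}
$$
continuous up to $x=0$, with
$$
u^\epsilon(0,t)=u_B^\epsilon(t),\qquad u_B^\epsilon\to u_B\quad\text{almost everywhere.} \tag{2.2}
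$$
The initial data play no role. We assume that the solutions are uniformly bounded in $\mathcal U$, that is,
$$
u^\epsilon(x,t)\in K\quad\text{for a fixed compact set }K\subset\mathcal U. \tag{2.3}
$$
We may take $K$ convex.

A *Young measure* on an open set $\Omega\subset\mathbb R^d$ is a weak-star measurable map from $\Omega$ to the probability measures on $K$. We use the following standard compactness property (cf. Ball [2]), which is the Banach–Alaoglu theorem in the dual of $L^1(\Omega;C(K))$. *Every sequence of Young measures $\sigma^k$ has a subsequence converging to a Young measure $\sigma$, in the sense that $\langle\sigma^k,g\rangle\rightharpoonup\langle\sigma,g\rangle$ weak-star in $L^\infty(\Omega)$ for all $g\in C(K)$.*

Set $v^\epsilon(y,t)=u^\epsilon(\epsilon y,t)$, and let $\nu$ and $\mu$ be Young measures generated by $u^\epsilon$ and $v^\epsilon$ along a common subsequence:
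$$
g(u^\epsilon)\rightharpoonup\langle\nu_{x,t},g\rangle,\qquad g(v^\epsilon)\rightharpoonup\langle\mu_{y,t},g\rangle\qquad\text{weak-star in }L^\infty(\mathbb R_+^2),\quad g\in C(K). \tag{2.4}
$$

Given a bounded interval $I=(T_1,T_2)\subset\mathbb R_+$ and a weight $\theta\in BV(I)$, we write $\|\theta\|_{BV}=\|\theta\|_{L^\infty(I)}+TV_I(\theta)$ and
$$
[\,w\,]=\int_I w(t)\,\theta(t)\,dt. \tag{2.5}
$$
The variable $t$ is omitted inside the brackets. With a convex entropy pair $(U,F)$ we associate
$$
G(x)=\big[\langle\nu_x,F\rangle\big],\qquad A(y)=\big[\langle\mu_y,U\rangle\big],\qquad J(y)=\big[\langle\mu_y,F\rangle\big]-A'(y). \tag{2.6}
$$
A priori, $G$ and $A$ are bounded functions defined almost everywhere, and $J$ is a distribution. As in [11], a function of locally bounded variation is identified with its right-continuous representative.

**Theorem 2.1** (Joseph and LeFloch). *Assume (2.1)–(2.4). There exist Young measures $\nu_{0,t}$ and $\mu_{0,t}$ on $\mathbb R_+$ such that the following holds for every convex entropy pair $(U,F)$, every bounded interval $I$, and every $\theta\in BV(I)$.*

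*1) $G$, $A$ and $J$ are functions of locally bounded variation on $[0,\infty)$, and*
$$
G(0+)=\big[\langle\nu_0,F\rangle\big],\qquad A(0+)=\big[\langle\mu_0,U\rangle\big]. \tag{2.7}
$$

*2) If $\theta\ge0$, then for all $0<y_1<y_2$,*
$$
\Big[F(u_B)+\nabla U(u_B)\cdot\big(\langle\nu_0,f\rangle-f(u_B)\big)\Big]\ \ge\ J(y_1)\ \ge\ J(y_2)\ \ge\ \big[\langle\nu_0,F\rangle\big]. \tag{2.8}
$$

*3) The trace of the layer is necessarily*
$$
\mu_{0,t}=\delta_{u_B(t)}\qquad\text{for a.e. }t, \tag{2.9}
$$
*and, if $\theta\ge0$,*
$$
\lim_{y\to\infty}J(y)\ \ge\ \big[\langle\nu_0,F\rangle\big]. \tag{2.10}
$$

We make two comments before the proof. First, $J(y)$ is the entropy flux $\langle\mu_{y,t},F\rangle-\partial_y\langle\mu_{y,t},U\rangle$ of the layer, tested against $\theta$. For smooth, compactly supported weights, (2.8) is the chain of inequalities between distributions in $t$ stated in [11]. For general weights it is the stronger form recorded there after the theorem.

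Second, the statement is slightly more general than the original. No bound on the variation of $u_B$ or $u_B^\epsilon$ is assumed, and part 1) allows signed weights for all pairs, not only for $(u_j,f_j)$. The proof also gives a quantitative form of (2.9),
$$
\big\langle\mu_{y,t},|\mathrm{id}-u_B(t)|^2\big\rangle\ \le\ M\,y\qquad\text{for a.e. }(y,t), \tag{2.11}
$$
where $M$ depends only on $K$, $f$ and $(U_*,F_*)$.

We shall use one elementary fact. Let $\Psi$ be concave on $(0,\infty)$ with $\Psi(0+)=0$. The chord slope $\Psi(s)/s$ is the mean over $(0,s)$ of the non-increasing right derivative $\Psi'$. *The chord slope is therefore non-increasing, and it has the same limits as $\Psi'$ at $0$ and at $\infty$.*

**Proof of Theorem 2.1.** Part 1) is linear in $\theta$, and the positive and negative parts of $\theta$ belong to $BV(I)$. So we assume $\theta\ge0$ throughout.

**Step 1: One Concave Function at Two Scales.**

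Multiplying (2.1) by $\nabla U(u^\epsilon)$ gives
$$
\partial_tU(u^\epsilon)+\partial_x\big(F(u^\epsilon)-\epsilon\,\partial_xU(u^\epsilon)\big)=-\epsilon\,\nabla^2U(u^\epsilon)(\partial_xu^\epsilon,\partial_xu^\epsilon)\le0. \tag{2.12}
$$
Integration by parts in $t$ gives $\big|[\partial_tU(u^\epsilon)]\big|\le C:=2\|\theta\|_{BV}\max_K|U|$. Hence the function
$$
P_\epsilon(x)=\Big[\int_0^xF(u^\epsilon(z))\,dz-\epsilon\big(U(u^\epsilon(x))-U(u_B^\epsilon)\big)\Big]-\frac C2x^2 \tag{2.13}
$$
is concave, and $P_\epsilon(0+)=0$ by (2.2). (If $T_1=0$, argue on $(\delta,T_2)$ and let $\delta\to0$.)

*On the scale of $x$*, (2.4) shows that for every $x>0$
$$
P_\epsilon(x)\to P(x):=\int_0^xG(z)\,dz-\frac C2x^2 .
$$
Thus $P$ is concave and $G(x)-Cx$ is non-increasing. Since $G$ is bounded, it has locally bounded variation on $[0,\infty)$.

Let $\nu_{0,t}$ be the limit of a subsequence of the Young measures $k\int_0^{1/k}\nu_{x,t}\,dx$ as $k\to\infty$. This choice does not depend on $(U,F)$, $I$ or $\theta$. Since $k\int_0^{1/k}G\,dx\to G(0+)$, we have
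$$
\lim_{x\to0+}\frac{P(x)}x=G(0+)=\big[\langle\nu_0,F\rangle\big]=:\alpha .
$$

*On the scale of $y$*, (2.2) and (2.4) show that
$$
\frac{P_\epsilon(\epsilon y)}{\epsilon}\ \rightharpoonup\ \Phi(y):=\Big[\int_0^y\langle\mu_z,F\rangle\,dz-\langle\mu_y,U\rangle+U(u_B)\Big] \tag{2.14}
$$
weak-star in $L^\infty(0,Y)$ for every $Y>0$. Thus $\Phi''\le0$ in the sense of distributions. After modification on a null set, $\Phi$ is concave on $(0,\infty)$, and $J=\Phi'$ is non-increasing.

**Step 2: The Lower Bound.**

For $0<\epsilon y\le x$, the monotonicity of the chord slopes of $P_\epsilon$ gives
$$
\frac{P_\epsilon(\epsilon y)}{\epsilon}\ \ge\ y\,\frac{P_\epsilon(x)}{x}.
$$
Letting first $\epsilon\to0$ and then $x\to0$, we obtain
$$
\Phi(y)\ \ge\ \alpha y,\qquad y>0. \tag{2.15}
$$

Apply this with $\theta=1$ on all intervals $I$ with rational endpoints. It follows that, for each convex pair and a.e. $(y,t)$,
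$$
\langle\mu_{y,t},U\rangle-U(u_B(t))\ \le\ \int_0^y\big(\langle\mu_{z,t},F\rangle-\langle\nu_{0,t},F\rangle\big)\,dz. \tag{2.16}
$$
For the pairs $\pm(u_j,f_j)$ this becomes an equality,
$$
\langle\mu_{y,t},\mathrm{id}\rangle-u_B(t)\ =\ \int_0^y\big(\langle\mu_{z,t},f\rangle-\langle\nu_{0,t},f\rangle\big)\,dz. \tag{2.17}
$$

Since $\nabla^2U_*$ is positive definite on the compact convex set $K$, there is $c>0$ such that
$$
c\,|u-b|^2\ \le\ U_*(u)-U_*(b)-\nabla U_*(b)\cdot(u-b),\qquad u,b\in K. \tag{2.18}
$$
Take $b=u_B(t)$, integrate against $\mu_{y,t}$, and use (2.16) for $U_*$ together with (2.17). The integrands in these two relations are bounded, so we obtain (2.11).

**Step 3: The Upper Bound.**

By the convexity of $U$,
$$
\langle\mu_{y,t},U\rangle-U(u_B)\ \ge\ \nabla U(u_B)\cdot\big(\langle\mu_{y,t},\mathrm{id}\rangle-u_B\big).
$$
Inserting this in the definition (2.14) of $\Phi$ and using (2.17), we find
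$$
\Phi(y)\ \le\ \int_0^y\Big[\langle\mu_z,F\rangle+\nabla U(u_B)\cdot\big(\langle\nu_0,f\rangle-\langle\mu_z,f\rangle\big)\Big]\,dz .
$$
This holds for a.e. $y>0$, and then for all $y>0$ by continuity.

The functions $F$ and $f$ are Lipschitz continuous on $K$. By (2.11) and the Cauchy–Schwarz inequality, replacing $\mu_z$ by $\delta_{u_B}$ changes the integrand by $O(\sqrt z)$. After this replacement the integrand is the first member of (2.8), which we call $\beta$. Together with (2.15), this gives
$$
\alpha y\ \le\ \Phi(y)\ \le\ \beta y+O(y^{3/2}),\qquad y>0. \tag{2.19}
$$

We can now conclude. By (2.19), $\Phi(0+)=0$, so the non-increasing function $J=\Phi'$ satisfies
$$
J(0+)=\lim_{y\to0+}\frac{\Phi(y)}y\le\beta,\qquad J(\infty)=\lim_{y\to\infty}\frac{\Phi(y)}y\ge\alpha .
$$
This proves (2.8) and (2.10). In particular $J$ is bounded and monotone, and $A$ is Lipschitz continuous by (2.6).

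The relation $\Phi(0+)=0$ means that $A(0+)=[U(u_B)]$, so (2.7) holds with $\mu_{0,t}=\delta_{u_B(t)}$. No other choice is possible. Indeed, (2.7) forces $\langle\mu_{0,t},\mathrm{id}\rangle=u_B(t)$ and $\langle\mu_{0,t},U_*\rangle=U_*(u_B(t))$ for a.e. $t$, and the strict convexity of $U_*$ then gives (2.9). $\square$

## 3. Two Examples

In both examples $N=1$ and $U(u)=u^2/2$.

**3.1. Oscillating Boundary Data.** In [11], the first member of (2.8) is obtained as the limit of the total entropy flux at $x=0$. Under (2.1)–(2.4) alone, these two quantities may differ.

Take $f=F=0$ and
$$
u^\epsilon(x,t)=\epsilon\,e^{-kx}\cos(\omega t-kx),\qquad k=\epsilon^{-3},\quad\omega=2\epsilon k^2 .
$$
These functions solve (2.1) and tend to zero uniformly. Hence $u_B=0$, $\nu=\mu=\delta_0$, and all members of (2.8) vanish. However,
$$
\big(F(u^\epsilon)-\epsilon\,\partial_xU(u^\epsilon)\big)\Big|_{x=0}=\cos^2\omega t-\sin\omega t\,\cos\omega t\ \rightharpoonup\ \tfrac12 .
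$$
An argument that identifies this flux therefore needs more than bounded convergence of the data. (Here their variation on a unit interval is of order $\epsilon^{-4}$.) The proof in Section 2 needs nothing more, because it takes the slope at $y=0$ only after passing to the limit in $\epsilon$.

**3.2. A Shock Between the Two Scales.** The comparison of chords in Step 2 can be strict. Take $f(u)=u^2/2$, $F(u)=u^3/3$, and the stationary solutions
$$
u^\epsilon(x,t)=-\tanh\frac{x-\sqrt\epsilon}{2\epsilon}.
$$
Then $u_B=1$, $\mu=\delta_1$ and $\nu=\nu_0=\delta_{-1}$. With $I=(0,1)$ and $\theta=1$ we find
$$
\Phi(y)=y/3,\qquad J\equiv\beta=1/3,\qquad \alpha=-1/3 .
$$
The gap $J(\infty)-\alpha=2/3$ is the entropy dissipated by the shock at $x=\sqrt\epsilon$, which neither $\mu$ nor $\nu$ detects. So (2.10) cannot be replaced by an equality.

## 4. Concluding Remarks

The equation (2.1) entered the proof only through the inequality in (2.12). No estimate on $\partial_xu^\epsilon$ was used, either in the interior or on the boundary, and the boundary data were never differentiated. The strictly convex entropy served only to prove (2.11) and the uniqueness of $\mu_0$.

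The argument does use the fact that the viscous entropy flux is the exact derivative $\epsilon\,\partial_xU(u^\epsilon)$. This holds for the identity viscosity matrix, which is the setting of [11, Theorem 2.1]. We make no claim here about general viscosity matrices, or about the difference schemes and the sets of admissible boundary values also studied in [11].
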